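\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\renewcommand{\phi}{\varphi}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Dom}{\mathbb{D}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\sys}{\texttt{system}\xspace}
\newcommand{\Sys}{\texttt{System}\xspace}
\newcommand{\env}{\texttt{environment}\xspace}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Once}{\mathsf{O}}
\newcommand{\peq}[3]{#1\approx\langle #3?\rangle^{-1}#2}
\newcommand{\pneq}[3]{#1\not\approx\langle #3?\rangle^{-1}#2}
\newcommand{\seen}[2]{#1\approx\Diamond^{-1}#2}
\newcommand{\LRV}{\mathrm{LRV}}
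\newcommand{\Big@LRV}{}
\newcommand{\fullLRV}{\LRV[\langle\X^{-1},\mathsf{S}\rangle,\leftarrow]}
\newcommand{\smallLRV}{\LRV[\top,\approx,\leftarrow]}
\newcommand{\take}{\mathit{take}}
\newcommand{\give}{\mathit{give}}
\newcommand{\game}{\mathcal{G}}

\begin{document}

\title{Solving Games of Repeating Values by Counting Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a game of repeating values, two players jointly build an infinite data
word, and a formula of the Logic of Repeating Values names the winner.
Figueira, Majumdar and Praveen proved that when the environment is
confined to Boolean variables and remote repetitions are tested only in
the past, these games are effectively equivalent to single-sided games on
vector addition systems with states, and hence decidable. We give a short
proof of this theorem. One family of counters handles both local and
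remote repetitions, which removes the need for frames, symbolic models and
the matching of increments with decrements.

The proof treats nested past formulas and disequalities at once. It also
extends the known \textsc{3ExpTime} upper bound to this whole logic.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{data word} records, at each instant, the values of some variables
that range over an infinite domain, such as process or task identifiers.
The \emph{Logic of Repeating Values} (LRV)~\cite{DDG12,DFP16} describes
data words by adding two kinds of equality tests to linear temporal logic
(LTL). A \emph{local} test compares values at a fixed distance, and a
\emph{remote} test looks for a repetition at any distance. Satisfiability
for LRV is closely tied to decision problems for vector addition systems
with states (VASS).

Figueira, Majumdar and Praveen~\cite{FMP20} extended this connection to
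realizability. They considered the game in which a system and its
environment alternately assign values to their variables, the system
aiming to satisfy an LRV formula. The winner cannot be computed in general.
Their main theorem concerns the case where the environment has only Boolean
variables and remote tests look into the past: such games are effectively
equivalent to \emph{single-sided} VASS games, a decidable class that
corresponds to energy games.

Their proof abstracts a data word into a sequence of overlapping
\emph{frames}. Consistency conditions on frames take care of local tests,
while counters take care of values that leave the frame and later return.
Correctness is shown by pairing points of decrement with earlier points of
increment. For remote tests with nested formulas, the argument is carried
out a second time, with richer frames and with counters indexed by
repetition histories.

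\subsection*{Contributions}
We reprove this theorem, including its extension to nested formulas
\cite[Sections~5 and~7]{FMP20}. Call the \emph{type} of a data value the set
of tests, local as well as remote, that it would pass if it were played
now. We count the values of each type. A round can change only the types of
the boundedly many values played in the last few positions. We therefore
require the system to withdraw \emph{all} these values from the counters in
every round, and to put them back with their new types. Each local test is
passed by exactly one value, so she cannot misreport the recent past: the
withdrawal would fail. Thus no consistency conditions between rounds have
to be imposed, and correctness comes down to a statement about a single
round (Lemma~\ref{lem:round}).

The construction also gives slightly more. It allows disequality tests with
nested formulas, and it uses exponentially many counters where the nested
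construction of~\cite{FMP20} uses doubly exponentially many. Consequently
the \textsc{3ExpTime} bound, stated there for formulas without nesting or
past modalities, holds for the whole logic. For the converse reduction we
give a variant of the original encoding that needs no case analysis of
illegal moves. We use two outside results, for the same purposes
as~\cite{FMP20}: the translation of LTL into parity automata, and the
algorithm for energy games. The undecidability results of~\cite{FMP20} are
separate theorems and are not treated here.

\subsection*{Related works}
Counting the data values that are in each of finitely many states is an
established technique. It underlies the emptiness test for data
automata~\cite{BDMSS11} and the reductions from LRV to
VASS~\cite{DDG12,DFP16}, and it is used for games in~\cite{BBLS20}. The
closest precedent for our construction is the work of Grigore and
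Tzevelekos on history-register automata~\cite{GT16}. They count names
according to the set of histories containing them, and they show that
registers can be simulated by histories. Our treatment of local tests is in
the same spirit.

Nested formulas and disequalities are eliminated for the satisfiability
problem in~\cite{DFP16}; we do so by the standard device of naming
subformulas. The product with a parity automaton, and the use of two data
variables per counter in the converse reduction, come from~\cite{FMP20}.
Single-sided VASS parity games were shown decidable in~\cite{AMSS13}, and
their complexity was determined in~\cite{CJLS17}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes the logic and recalls VASS games.
Section~\ref{sec:games} defines the games of repeating values.
Section~\ref{sec:main} states and proves the theorem, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

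\subsection*{Logic of repeating values}
Let $\Dom$ be an infinite set of data values. We write $p$ for Boolean
variables and $x,y,z$ for data variables. The formulas of $\fullLRV$ are
given by
\begin{align*}
\phi ::={}& \top \mid p \mid x\approx\X^{j}y \mid \peq{x}{y}{\psi}
  \mid \pneq{x}{y}{\psi}\\
 &\mid \lnot\phi \mid \phi\land\phi \mid \X\phi \mid \phi\U\phi
  \mid \X^{-1}\phi \mid \phi\Si\phi ,
\end{align*}
where $j\in\Int$ and the \emph{nested formula} $\psi$ is a \emph{past
formula}: one built by the same grammar without $\X$ and $\mathsf{U}$, and
with $j\le 0$. As in~\cite{DFP16}, $\X^j$ stands for $|j|$ symbols when
sizes are measured. We write $x\approx y$ for $x\approx\X^0y$ and
$\seen{x}{y}$ for $\peq{x}{y}{\top}$.

A \emph{valuation} maps Boolean variables to truth values and data
variables to $\Dom$. A \emph{model} is an infinite sequence
$\sigma=\sigma(1)\sigma(2)\cdots$ of valuations. The Boolean and temporal
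connectives, including the derived $\F$ and $\G$, have their usual meaning,
with $\X^{-1}\phi$ false at position $1$. For the data tests,
\begin{align*}
\sigma,i\models x\approx\X^jy &\iff i+j\ge1 \text{ and }
   \sigma(i)(x)=\sigma(i+j)(y),\\
\sigma,i\models\peq{x}{y}{\psi} &\iff \sigma(i)(x)=\sigma(k)(y)
   \text{ and }\sigma,k\models\psi\text{ for some }1\le k<i,\\
\sigma,i\models\pneq{x}{y}{\psi} &\iff \sigma(i)(x)\ne\sigma(k)(y)
   \text{ and }\sigma,k\models\psi\text{ for some }1\le k<i.
\end{align*}
The last two forms are called \emph{obligations}. The truth of a past
formula at position $i$ depends only on $\sigma(1)\cdots\sigma(i)$.

The logic contains both fragments shown decidable in~\cite{FMP20}:
$\LRV[\top,\leftarrow]$, where every nested formula is $\top$, and
$\LRV[\langle\X^{-1},\mathsf{S}\rangle,\approx,\leftarrow]$, where
$\not\approx$ does not occur. Their intersection is $\smallLRV$.

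\begin{fact}[\cite{LPZ85,Pit07}]\label{fact:ltl}
From a propositional LTL formula of size $n$, possibly with past
modalities, one can construct in time $2^{2^{O(n)}}$ a deterministic parity
automaton with $2^{O(n)}$ colours that accepts exactly the infinite words
satisfying the formula at their first position.
\end{fact}

\subsection*{Parity games on integer vectors}
A \emph{VASS game} has a finite set $C$ of counters, a finite set of
states, and finitely many transitions $q\xrightarrow{\vec u}q'$ with
$\vec u\in\Int^C$. Each state has a colour in $\Nat$, has an outgoing
transition, and belongs to one of two players, \sys and \env. Play starts
from a given configuration. In a configuration $(q,\vec n)$, with
$\vec n\in\Nat^C$, the owner of $q$ picks a transition
$q\xrightarrow{\vec u}q'$ that is \emph{enabled}, meaning
$\vec n+\vec u\ge\vec 0$, and moves to $(q',\vec n+\vec u)$. A player who
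cannot move loses. An infinite play is won by \sys if the largest colour
seen infinitely often is even. The game is \emph{single-sided} if
$\vec u=\vec 0$ on all transitions leaving states of \env. We say that \sys
\emph{wins} a game if she has a winning strategy in it.

In the format of~\cite{AMSS13,FMP20}, updates are \emph{unit} (at most one
counter changes, by $\pm1$) and there are no deadlocks. A single-sided game
is brought into this format by splitting updates into unit steps,
decrements first, and letting \sys move at any time to a sink of odd colour.

In an \emph{energy parity game} all transitions may be taken, but \sys loses
if a counter becomes negative. For single-sided games this rule gives the
same winner, since only \sys can make a counter negative. Hence the
following result applies to them.

\begin{fact}[{\cite[Corollary~5.7]{CJLS17}}]\label{fact:energy}
Consider an energy parity game with $N$ states, $d$ counters, $k$ even
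colours, updates of absolute value at most $W\ge1$, and initial counter
values at most $c$. Its winner can be computed in time
$(NW)^{2^{O(d\log(d+k))}}+O(dc)$.
\end{fact}

\section{Game of repeating values}\label{sec:games}

Let $\phi$ be a formula whose variables are divided between \sys and \env.
The game of $\phi$ is \emph{single-sided} if all data variables belong to
\sys, and we consider only this case. In round $i=1,2,\dots$, first \env
sets his Boolean variables, and then \sys sets her Boolean variables and all
the data variables. Together these choices form $\sigma(i)$. A strategy for
\sys determines her choice from the earlier rounds and the current choice of
\env. It is \emph{winning} if $\sigma,1\models\phi$ for every model $\sigma$
that can result from following it.

Giving Boolean variables to \sys is only a convenience: each can be replaced
by a test $x\approx y$ on two new data variables.

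\section{Decidability of single-sided games}\label{sec:main}

\begin{thm}\label{thm:main}
Single-sided games of repeating values and single-sided VASS games are
effectively equivalent. More precisely:
\begin{enumerate}
\item From an $\fullLRV$ formula $\phi$ one can compute a single-sided VASS
game that \sys wins iff she wins the single-sided game of $\phi$.
\item Whether \sys wins the single-sided game of such a formula is decidable
in \textsc{3ExpTime}.
\item From a single-sided VASS game with unit updates one can compute in
polynomial time an $\smallLRV$ formula whose single-sided game \sys wins iff
she wins the VASS game.
\end{enumerate}
\end{thm}

Part~(1) follows from Proposition~\ref{prop:flat} and
Lemma~\ref{lem:toVASS}, part~(2) is Corollary~\ref{cor:upper}, and part~(3)
is Lemma~\ref{lem:fromVASS}.

\subsection{Getting rid of nesting and disequalities}

A formula is \emph{flat} if each of its data tests is either
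$x\approx\X^{-j}y$ with $j\ge0$, or $\peq{x}{y}{p}$ with $p$ a Boolean
variable.

\begin{prop}\label{prop:flat}
Every $\fullLRV$ formula can be turned in polynomial time into a flat
formula, without changing whether \sys wins its single-sided game.
\end{prop}

\begin{proof}
Give \sys a new Boolean variable $p_\psi$ for each nested formula $\psi$ of
$\phi$, at any depth. Let $\theta^*$ be the result of replacing, in each
outermost obligation of $\theta$, the nested formula $\psi$ by $p_\psi$. Put
$\chi=\bigwedge_\psi\G(p_\psi\Leftrightarrow\psi^*)$. By induction on the
nesting depth, a model satisfies $\chi$ iff each $p_\psi$ holds exactly where
$\psi$ does, and in that case $\phi^*$ and $\phi$ have the same truth value.
So a winning strategy for $\phi^*\land\chi$ gives one for $\phi$, in which
\sys keeps the values of the $p_\psi$ to herself. Conversely, a winning
strategy for $\phi$ extends to one for $\phi^*\land\chi$ by setting $p_\psi$
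to the current truth value of $\psi$. \Sys knows this value, because $\psi$
is a past formula and she moves last in each round.

It remains to apply two equivalences. For $j>0$, the test $x\approx\X^jy$ is
equivalent to $\X^j(y\approx\X^{-j}x)$. Next, write $\Once\theta$ for
$\X^{-1}(\top\Si\theta)$, and $\mathit{new}(z)$ for
$\Once p\land\lnot(\peq{z}{y}{p})$. Then
\[
\pneq{x}{y}{p}\quad\text{is equivalent to}\quad
\mathit{new}(x)\lor\Once\bigl(p\land\mathit{new}(y)\bigr).
\]
To see this, let $Y$ be the set of values of $y$ at strictly earlier
positions satisfying $p$. The first disjunct says that $Y$ is nonempty and
does not contain the value of $x$. The second says that $|Y|\ge2$. One of
these holds exactly when $Y$ has an element different from the value of $x$.
\end{proof}

\subsection{Counting types}

Fix a flat formula $\phi$. Let $V$ and $B$ be its sets of data and Boolean
variables, and let $B^e\subseteq B$ consist of those owned by \env. Let $l$
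be the largest $j$ in a subformula $x\approx\X^{-j}y$, or $0$ if there is
none. From now on a \emph{test} is an element of $L\cup R$, where
\[
L=V\times\set{0,\dots,l}\quad\text{(local tests)},\qquad
R=V\times B\quad\text{(remote tests)}.
\]
Fix a value $d_0\in\Dom$ and extend every model to the left by putting
$\sigma(i)(y)=d_0$ for all $i\le0$ and $y\in V$. Let $\beta_i\subseteq B$ be
the set of variables true at position $i$. At position $i\ge1$, a value $d$
\emph{passes}
\begin{itemize}
\item the local test $(y,j)$ if $\sigma(i-j)(y)=d$;
\item the remote test $(y,p)$ if $\sigma(k)(y)=d$ and $p\in\beta_k$ for some
$1\le k<i$.
\end{itemize}
The \emph{profile} $P_i(d)$ is the set of tests that $d$ passes at position
$i$. Thanks to the padding,
\begin{equation}\label{eq:unique}
\text{at every position, each local test is passed by exactly one value.}
\end{equation}

For a set $P$ of tests and $\beta\subseteq B$, define
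\begin{align*}
P^-&=P\setminus(V\times\set{0}),\\
P^\beta&=\set{(y,j+1)\mid (y,j)\in P\cap L,\ j<l}\ \cup\ (P\cap R)\ \cup\
 \set{(y,p)\mid (y,0)\in P,\ p\in\beta}.
\end{align*}
The \emph{type} of $d$ before round $i$ is $P_i(d)^-$. It depends only on
the first $i-1$ rounds, and the definition of passing a test gives
\begin{equation}\label{eq:step}
P_{i+1}(d)^-=P_i(d)^{\beta_i}.
\end{equation}

We use one counter for each nonempty set $S$ of tests disjoint from
$V\times\set0$. Write $[S]$ for the unit vector of this counter, and let
$[\emptyset]=\vec0$. The vector
\[
\vec n_i=\sum_{d\in\Dom}[P_i(d)^-]
\]
counts the values of each nonempty type before round $i$. The sum is finite,
since every value other than $d_0$ that has not been played has the empty
type. In particular $\vec n_1=[V\times\set{1,\dots,l}]$.

A \emph{snapshot} is a set $M$ of sets of tests such that every member of
$M$ contains a local test, and every local test lies in exactly one member
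of $M$. By~\eqref{eq:unique}, the profiles of the recently played values
form a snapshot
\[
M_i=\set{P_i(d)\mid d\in\Dom,\ P_i(d)\cap L\ne\emptyset}.
\]
For a snapshot $M$ and $\beta\subseteq B$, let
\[
\take(M)=\sum_{P\in M}[P^-],\qquad \give(\beta,M)=\sum_{P\in M}[P^\beta].
\]

\begin{lem}[one round]\label{lem:round}
Suppose that $i-1$ rounds have been played, and let $M$ be a snapshot. The
data values of round $i$ can be chosen so that $M_i=M$ iff
$\take(M)\le\vec n_i$. For every such choice and every $\beta_i$,
\[
\vec n_{i+1}=\vec n_i-\take(M)+\give(\beta_i,M).
\]
\end{lem}

\begin{proof}
Suppose $M_i=M$. By~\eqref{eq:unique}, each $P\in M$ is the profile of
exactly one value $d_P$. These values are distinct and $d_P$ has type $P^-$,
so $\take(M)\le\vec n_i$. By~\eqref{eq:step}, the round changes the type of
$d_P$ from $P^-$ to $P^{\beta_i}$. The profile $P$ of any other value is
contained in $R$, so $P^-=P=P^{\beta_i}$ and its type does not change. This
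gives the formula for $\vec n_{i+1}$.

Conversely, suppose $\take(M)\le\vec n_i$. Choose pairwise distinct values
$d_P$, for $P\in M$, with $d_P$ of type $P^-$. The inequality provides enough
values of each nonempty type, and infinitely many values have the empty type.
For $x\in V$ put $\sigma(i)(x)=d_P$, where $P$ is the member of $M$
containing $(x,0)$. Then $d_P$ passes $(x,0)$ iff $(x,0)\in P$, so
$P_i(d_P)=P$. Every local test is thus passed by some $d_P$, and
by~\eqref{eq:unique} no other value passes one. Hence $M_i=M$.
\end{proof}

For example, let $V=\set x$, $B=\set p$ and $l=1$, with $p$ always true. If
$x$ takes the values $a,b,a$, where $a\neq b$, then
\[
M_3=\bigl\{\set{(x,0),(x,p)},\ \set{(x,1),(x,p)}\bigr\},
\]
the first member being the profile of $a$ and the second that of $b$. Here
$\take$ and $\give$ are equal. Still, this snapshot cannot occur in round
$2$, when no value has type $\set{(x,p)}$. For this reason the game below
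subtracts and adds in two separate transitions.

\subsection{From repeating values to VASS}

The word $w_\sigma=(\beta_1,M_1)(\beta_2,M_2)\cdots$ is over a finite
alphabet, and it determines whether $\sigma$ satisfies $\phi$. Indeed, say
that a letter $(\beta,M)$ satisfies the proposition $p\in B$ if $p\in\beta$,
and the proposition $\mathit{pass}_{x,\tau}$ if some member of $M$ contains
both $(x,0)$ and the test $\tau$. Then $\mathit{pass}_{x,\tau}$ holds at
position $i$ of $w_\sigma$ iff $\sigma(i)(x)$ passes $\tau$ at position $i$.
Obtain a propositional LTL formula $\hat\phi$ from $\phi$ by replacing
\[
\peq{x}{y}{p}\ \text{ with }\ \mathit{pass}_{x,(y,p)},\qquad
x\approx\X^{-j}y\ \text{ with }\ \mathit{pass}_{x,(y,j)}\land\X^{-j}\top .
\]
The conjunct $\X^{-j}\top$ excludes comparisons with the padding, so each
replacement preserves truth at every position. Let $A$ be the automaton for
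$\hat\phi$ given by Fact~\ref{fact:ltl}, reading letters $(\beta,M)$, with
initial state $q_1$ and transition function $\delta$. We have
\begin{equation}\label{eq:accept}
\sigma,1\models\phi\iff A\text{ accepts }w_\sigma .
\end{equation}

We can now define the VASS game $\game_\phi$. The states of \env are the
states $q$ of $A$. The states of \sys are the tuples $(q,\alpha)$ and
$(q,\beta,M)$, where $\alpha\subseteq B^e$, $\beta\subseteq B$ and $M$ is a
snapshot. Each state has the colour of $q$ in $A$. The initial configuration
is $(q_1,\vec n_1)$, and the transitions are
\[
q\xrightarrow{\ \vec0\ }(q,\alpha)
 \xrightarrow{\ -\take(M)\ }(q,\beta,M)
 \xrightarrow{\ \give(\beta,M)\ }\delta\bigl(q,(\beta,M)\bigr)
\]
for all $q,\alpha,\beta,M$ with $\beta\cap B^e=\alpha$. This game is
single-sided.

\begin{lem}[repeating values to VASS]\label{lem:toVASS}
\Sys wins the single-sided game of a flat formula $\phi$ iff she wins
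$\game_\phi$.
\end{lem}

\begin{proof}
\Sys plays one game while simulating the other, three transitions for each
round. She maintains the invariant that before round $i$ the configuration
of $\game_\phi$ is $(q_i,\vec n_i)$, where $q_i$ is the state of $A$ after
reading $(\beta_1,M_1)\cdots(\beta_{i-1},M_{i-1})$. This holds for $i=1$. In
both games, \env begins the round by choosing a set $\alpha\subseteq B^e$,
and \sys copies this choice into the simulated game.

If she has a winning strategy for $\phi$, it prescribes a valuation
$\sigma(i)$, and she moves to $(q_i,\beta_i,M_i)$ in $\game_\phi$. This
transition is enabled by Lemma~\ref{lem:round}. If instead she has a winning
strategy in $\game_\phi$, it prescribes an enabled transition to some
$(q_i,\beta,M)$. Then $\take(M)\le\vec n_i$, so by Lemma~\ref{lem:round} she
can play a valuation with $\beta_i=\beta$ and $M_i=M$. In both cases the
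third transition is forced and enabled, and by Lemma~\ref{lem:round} it leads
to $(q_{i+1},\vec n_{i+1})$.

The resulting play of $\game_\phi$ is infinite, and its colours are those of
the run of $A$ on $w_\sigma$, each repeated three times.
By~\eqref{eq:accept}, the two plays have the same winner. \Sys wins the
simulated play, so she also wins the real one.
\end{proof}

\begin{cor}\label{cor:upper}
Whether \sys wins a single-sided $\fullLRV$ game is decidable in
\textsc{3ExpTime}.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:flat} we may assume that $\phi$ is flat. The number
$m$ of tests and the size of $\hat\phi$ are polynomial in the size of $\phi$.
There are fewer than $2^m$ counters. There are at most $2^{m^2}$ snapshots,
since a snapshot is determined by the member that contains each local test.
Updates are at most $m$ in absolute value, and initial values are at most
$1$. By Fact~\ref{fact:ltl}, $\game_\phi$ has exponentially many colours and
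can be built in doubly exponential time. So in Fact~\ref{fact:energy} both
$NW$ and the exponent $2^{O(d\log(d+k))}$ are doubly exponential, and the
running time is triply exponential.
\end{proof}

\subsection{From VASS to repeating values}

\begin{lem}[VASS to repeating values]\label{lem:fromVASS}
From a single-sided VASS game $\game$ with unit updates one can compute in
polynomial time an $\smallLRV$ formula $\phi_\game$ such that \sys wins
$\game$ iff she wins the single-sided game of $\phi_\game$.
\end{lem}

\begin{proof}
The idea is that \sys writes down the whole play, one transition per round,
and \env merely marks the transitions he wants. An increment of a counter $c$
puts a new value in a variable $x_c$, and a decrement puts a new value in a
variable $y_c$. Requiring every value of $y_c$ to have occurred in $x_c$
keeps the counter nonnegative.

In detail, we may assume that the counters start at zero, by prefixing
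$\game$ with increments.\footnote{An initial value $v$ of $c$ written in
binary can also be produced with polynomially many states of \sys. Take a new
counter $a$. For each bit of $v$, most significant first, let \sys iterate a
loop moving one unit from $c$ to $a$, then iterate a loop trading one unit of
$a$ for two of $c$, and then add the bit to $c$. The two loops at most double
$c+a$, so she can end with $c=v$ but not with more. Ending with less does not
help her, because in a single-sided game a win from smaller counter values is
also a win from larger ones.}
\Sys owns a Boolean variable $p_t$ for each transition $t$, and data
variables $x_c,y_c$ for each counter $c$. For each transition $t$ of \env, he
owns a Boolean variable $e_t$, and we call $t$ \emph{marked} when $e_t$ is
true. Let $\mathit{inc}_c$, $\mathit{dec}_c$ and $\mathit{col}_k$ be the
disjunctions of the $p_t$ such that, respectively, $t$ increments $c$, $t$
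decrements $c$, and the source of $t$ has colour $k$. The formula
$\phi_\game$ is the conjunction of the following.
\begin{enumerate}
\item[(a)] At each position $i$ exactly one variable $p_{t_i}$ holds, $t_1$
leaves the initial state, and $t_{i+1}$ leaves the target of $t_i$. This is
an LTL formula of polynomial size.
\item[(b)] The path $t_1t_2\cdots$ satisfies the parity condition:
\[
\bigvee_{k\text{ even}}\Bigl(\G\F\,\mathit{col}_k\land
 \bigwedge_{k'>k}\F\G\,\lnot\mathit{col}_{k'}\Bigr).
\]
\item[(c)] For each transition $t$ of \env, with $t'$ ranging over the
transitions that have the same source as $t$:
\[
\G\Bigl(p_t\Rightarrow e_t\lor\bigwedge_{t'}\lnot e_{t'}\Bigr).
\]
\item[(d)] For each counter $c$:
\begin{gather*}
\G\bigl(\mathit{inc}_c\Leftrightarrow\X\lnot(\seen{x_c}{x_c})\bigr)\ \land\
\G\bigl(\mathit{dec}_c\Leftrightarrow\X\lnot(\seen{y_c}{y_c})\bigr)\\
{}\land\ \G\bigl(y_c\approx x_c\lor\seen{y_c}{x_c}\bigr).
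\end{gather*}
\end{enumerate}

Fix $c$, and let $I_i$ and $D_i$ be the numbers of increments and decrements
of $c$ among $t_1,\dots,t_{i-1}$. If (d) holds, then at positions $1,\dots,i$
the variable $x_c$ takes exactly $1+I_i$ values, the variable $y_c$ takes
exactly $1+D_i$ values, and the latter are among the former. So $D_i\le I_i$
for all $i$. Conversely, if $D_i\le I_i$ for all $i$, then (d) is satisfied
by playing $x_c=a_{I_i}$ and $y_c=a_{D_i}$ in round $i$, where
$a_0,a_1,\dots$ are distinct data values. These choices depend only on the
earlier rounds.

Suppose \sys wins $\game$. In round $i$, if the current state is hers, she
takes $t_i$ from her winning strategy. Otherwise she takes a marked outgoing
transition, or any outgoing transition if none is marked, and treats it as
the move of \env. She chooses data values as above. The path is a play
consistent with her winning strategy, so (a)--(d) hold.

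Suppose \sys wins the game of $\phi_\game$. She plays $\game$ by simulating
one round for each transition. If \env has chosen $t$, she marks only $t$; at
her own states she marks nothing. Her strategy is winning, so the rounds
played so far, including its answer, extend to a model of $\phi_\game$. Hence
the answer names a single transition $t_i$, which leaves the current state
by~(a), is enabled by~(d), and at a state of \env is the one he chose by~(c).
At her own states she plays $t_i$. The resulting play is infinite, and she
wins it by~(b).
\end{proof}

\section{Conclusion}\label{sec:concl}

Once local tests are made part of the type of a value, a single-sided game of
repeating values can be followed round by round in a VASS game, whose control
state needs to remember nothing about data beyond the state of an automaton
for the formula. Each restriction on the games has a visible role in the
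proof. Remote tests look into the past, so types are determined by the rounds
already played. Nested formulas are past formulas, so \sys can announce their
truth values. Only \sys picks data values, so only she changes the counters.
We have not settled whether the \textsc{3ExpTime} bound is optimal, a
question raised in~\cite{FMP20}.

\end{document}
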